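\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\rk}[1]{\mathrm{d}(#1)}
\newcommand{\ul}[1]{\underline{#1}}

\title{A Short Proof of the Lifting Theorem\\ for Generators of Connected Lie Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Why is the abelianisation the only obstruction to lifting topological
generators to a connected Lie group?

Cohen and Vigdorovich proved that it is, using the Abels--Noskov theory
of the Frattini subgroup. We give a short proof which needs only basic
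Lie theory. An induction on the dimension reduces the theorem to two
kinds of kernel, an irreducible vector group and a simple direct
factor. Both are handled by the fact that commutators contract near the
identity.
\end{abstract}

\section{Introduction}

A tuple of elements \emph{generates} a topological group $G$ if it lies
in no proper closed subgroup, and $\rk G$ is the least length of such a
tuple. Gasch\"utz \cite{Gas55} showed that if $G$ is finite and
$n\geqslant\rk G$, then every generating $n$-tuple of a quotient of $G$
is the image of a generating $n$-tuple of $G$. Cohen and Gelander
\cite{CG18} extended this to metrisable compact groups. For connected
Lie groups the statement fails, already for $\R^2$, but the following
theorem shows that every failure is visible in the abelianisation.
Here and below, homomorphisms are continuous, epimorphisms are
surjective, and $G'$ is the abstract commutator subgroup.

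\begin{thm}[Cohen--Vigdorovich {\cite[Theorems 1.3 and 7.3]{CV}}]
\label{thm:main}
Let $G$ be a connected Lie group, and let $f:G\to H$ be an open
epimorphism onto a topological group, Hausdorff or not. Denote by
$f^{\mathrm{ab}}:G/\overline{G'}\to H/f(\overline{G'})$ the induced map.
Suppose that $h_1,\dots,h_n$ generate $H$, where $n\geqslant\rk G$. Then
$h_1,\dots,h_n$ lift through $f$ to generators of $G$ if and only if
their images in $H/f(\overline{G'})$ lift through $f^{\mathrm{ab}}$ to
generators of $G/\overline{G'}$.
\end{thm}

In particular, the conclusion of Gasch\"utz's lemma holds whenever $G'$
is dense. The purpose of this paper is to give a simpler proof of
Theorem \ref{thm:main}. We prove it in a form which is suited to
induction.

\begin{defn}
Let $N$ be a normal subgroup of $G$, not necessarily closed. A tuple
$\ul g=(g_1,\dots,g_n)$ generates $G$ \emph{modulo $N$} if
$\langle\ul g\rangle N$ is dense in $G$, where $\langle\ul g\rangle$ is
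the abstract subgroup generated by the $g_i$.
\end{defn}

\begin{thm}
\label{thm:subgroup}
Let $G$ be a connected Lie group, $N$ any normal subgroup, and
$n\geqslant\rk G$. If $\ul g\in G^n$ generates $G$ modulo $N$ and also
modulo $G'$, then there are $k_1,\dots,k_n\in[N,G]$ such that
$k_1g_1,\dots,k_ng_n$ generate $G$.
\end{thm}

Since $[N,G]\subseteq N\cap G'$, corrections from $[N,G]$ preserve both
hypotheses. We can therefore discard the centre and then correct
$\ul g$ one minimal normal subgroup at a time. If that subgroup is a
vector group, the lifts which fail to generate come from splittings, and
a dimension count shows that some lift does not. If it is simple, it is
a direct factor, and a generic choice of coordinates near its identity
works.

\subparagraph{Earlier Work.}
To our knowledge, the only previous proof of Theorem \ref{thm:main} is
the one in \cite{CV}. It treats in turn semisimple groups, reductive
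groups and certain semidirect products $(S\times A)\ltimes V$, and then
passes to general groups. It relies on three results of Abels and Noskov
\cite{AN24}: the structure of a connected Lie group modulo its Frattini
subgroup, a module-theoretic description of the generating tuples of
$(S\times A)\ltimes V$, and a formula for $\rk G$. It also relies on the
density criterion of Breuillard and Gelander \cite{BG03}. We use none of
these results, and no result of \cite{CV}. We do not need the Levi
decomposition or complete reducibility either. The hypothesis
$n\geqslant\rk G$ enters only through the existence of one generating
$n$-tuple, as it does for finite groups.

Several of the ideas are borrowed. Counting complements of an abelian
minimal normal subgroup is Gasch\"utz's method for finite groups
\cite{Gas59}. The contraction of commutators is due to Zassenhaus
\cite{Zas38}, and was applied to dense subgroups by Kuranishi
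\cite{Kur51} and in \cite{BG03}. Using words to move generators close to
the identity is the key idea of \cite[Section 4]{CV}, and our Lemma
\ref{lem:centre} is a variant of a lemma from that section. The
observation on connected conjugacy classes which opens the proof of
Lemma \ref{lem:complement} is also used in \cite{BG26}. Bell and Wibmer
\cite{BW26} recently proved a Gasch\"utz lemma for Zariski generation of
linear algebraic groups, likewise by reducing to special kernels.

The simplification comes from the induction and from two direct
arguments. The first is the descent in Lemma \ref{lem:complement}, which
takes the place of the Frattini theory. The second is the proof of
Proposition \ref{prop:simple}, which allows the complementary factor to
be any connected Lie group, and so makes a separate reductive case
unnecessary.

\paragraph{Paper Overview.}
Section \ref{sec:prelim} contains four standard lemmas. Sections
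\ref{sec:abelian} and \ref{sec:simple} deal with the two kinds of
kernel, and Section \ref{sec:general} proves Theorems \ref{thm:subgroup}
and \ref{thm:main}. Section \ref{sec:rank}, which is not needed for
these theorems, recovers the numerical bound that accompanies Theorem
\ref{thm:main} in \cite{CV}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $G$ is a connected Lie group with centre $Z(G)$. Lie
algebras are denoted by the corresponding Gothic letters, and
$[x,y]=xyx^{-1}y^{-1}$.

\begin{lem}\label{lem:centre}
A tuple which generates $G$ modulo $Z(G)$ and modulo $G'$ generates $G$.
\end{lem}

\begin{proof}
Let $L$ be the closed subgroup it generates. We have $[x,y]\in L$ for
all $x,y$ in the dense subgroup $LZ(G)$, hence for all $x,y\in G$. So
$L=LG'$, which is dense.
\end{proof}

Fix a norm on $\mathfrak g$, and put $|x|=|\log x|$ for $x\in G$ near
the identity. We call $U=\{x:|x|<\varepsilon\}$ a \emph{contracting
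ball} if $|[y,x]|\leqslant\frac12|x|$ for all $x,y\in U$.

\begin{lem}\label{lem:contract}
Every sufficiently small ball is contracting.
\end{lem}

\begin{proof}
The map $(X,Y)\mapsto\log[\exp Y,\exp X]$ is smooth near the origin and
vanishes when $X=0$ or $Y=0$. Its norm is therefore $O(|X||Y|)$.
\end{proof}

The next lemma is a special case of Yamabe's theorem on path-connected
subgroups \cite{Yam50}, but it has a quick direct proof.

\begin{lem}\label{lem:commutator}
For any normal subgroup $N$ of $G$, the group $[N,G]$ is a connected
normal Lie subgroup of $G$ (possibly not closed).
\end{lem}

\begin{proof}
Passing to the universal cover and the preimage of $N$, we may assume
that $G$ is simply connected. The subspace
$\mathfrak k=\sum_{x\in N}(\Ad x-1)\mathfrak g$ is $\Ad G$-invariant, so
the corresponding connected subgroup $K$ is normal. It is closed because
$G$ is simply connected. As $N$ acts trivially on
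$\mathfrak g/\mathfrak k$, its image in $G/K$ is central, and thus
$[N,G]\subseteq K$. Now choose $x_1,\dots,x_r\in N$ with
$\mathfrak k=\sum_j(\Ad x_j-1)\mathfrak g$. The map $G^r\to K$ given by
$(y_j)\mapsto[x_1,y_1]\cdots[x_r,y_r]$ is a submersion at the identity.
Hence $[N,G]$ is open in $K$, and so equals $K$.
\end{proof}

By an \emph{irreducible vector subgroup} of $G$ we mean a closed normal
subgroup $V\cong\R^d$, $d\geqslant1$, on which the conjugation action of
$G$ is irreducible and has no non-zero fixed vector.

\begin{lem}\label{lem:minimal}
Suppose that $Z(G)$ is trivial. Let $\mathfrak m$ be a minimal non-zero
ideal of $\mathfrak g$, and $M$ the corresponding connected subgroup.
Then $M$ is closed, and one of the following holds:
\begin{enumerate}
\item $M$ is an irreducible vector subgroup;
\item $M$ is a centre-free simple Lie group, and $G=M\times Q$ for a
connected Lie group $Q$.
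\end{enumerate}
\end{lem}

\begin{proof}
The radical of $\mathfrak m$ and $[\mathfrak m,\mathfrak m]$ are
$\Ad G$-invariant. By minimality, $\mathfrak m$ is abelian or
semisimple.

Suppose it is abelian. Then $A=\overline M$ is connected, abelian and
normal. The kernel of the covering homomorphism $\exp:\mathfrak a\to A$
is discrete and $\Ad G$-invariant, so the connected group $G$ fixes it
pointwise. Since $Z(G)$ is trivial, $\Ad G$ fixes no non-zero vector of
$\mathfrak g$. Thus $\exp:\mathfrak a\to A$ is an equivariant
isomorphism, and $M=\exp\mathfrak m$ is as in (1).

Suppose it is semisimple. Its derivations are inner, so
$\mathfrak g=\mathfrak m\oplus\mathfrak q$, where $\mathfrak q$ is the
centraliser of $\mathfrak m$. By minimality, $\mathfrak m$ is simple.
Let $Q$ be the connected subgroup corresponding to $\mathfrak q$.
Multiplication $M\times Q\to G$ is a covering homomorphism. Both
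$M\cap Q$ and $Z(M)$ are central in $G$, hence trivial, and (2) follows.
\end{proof}

\section{Abelian Kernels}\label{sec:abelian}

In this section $V$ is an irreducible vector subgroup of $G$, and
$\pi:G\to Q=G/V$ is the quotient map. We write $V$ additively and fix a
norm $\|\cdot\|$ on it. The conjugation action on $V$, of either $G$ or
$Q$, is denoted by $\rho$.

\subsection{Subgroups with Dense Projection}

\begin{lem}\label{lem:complement}
Let $L$ be a proper closed subgroup of $G$ such that $\pi(L)$ is dense.
Then $\pi$ restricts to an isomorphism $L\to Q$.
\end{lem}

\begin{proof}
The closed subgroup $L\cap V$ is normalised by $L$ and by $V$, hence by
$G$. If it contains some $v\neq0$, then it contains the connected set
$\rho(G)v$, which is not a point. Its identity component is then a
non-zero invariant subspace, so $V\subseteq L$ and $L=LV$ is dense.
This is impossible, so $L\cap V$ is trivial.

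It remains to prove that $\pi(L)=Q$, because a bijective homomorphism of
Lie groups is an isomorphism. We will show that the part of $L$ lying
over a small ball of $Q$ is compact. The point is that commutators
shrink the $V$-coordinate of an element, but not too quickly.

Let $U\subseteq Q$ be a contracting ball on which
$\|\rho-1\|\leqslant\frac12$. As $\pi(L)\cap U$ is dense in $U$ and $U$
generates $Q$, the elements of $L\cap\pi^{-1}(U)$ have no common
non-zero fixed vector in $V$. The same is then true of some finite
subset $Y\subseteq L\cap\pi^{-1}(U)$. By compactness of the unit sphere,
there is $0<c\leqslant\frac14$ such that for each $v\in V$ some $y\in Y$
satisfies
\begin{equation}\label{eq:y}
2c\|v\|\leqslant\|\rho(y)v-v\|\leqslant\tfrac12\|v\|.
\end{equation}

Let $\sigma$ be a continuous local section of $\pi$ with $\sigma(1)=1$.
Let $B=\{q:|q|\leqslant r\}\subseteq U$ be a closed ball in its domain.
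Each element of $\pi^{-1}(B)$ is uniquely of the form $v\sigma(q)$ with
$v\in V$ and $q\in B$. For $y\in Y$ and $q\in B$, the element
$q'=[\pi(y),q]$ is again in $B$. So $[y,\sigma(q)]=u_y(q)\sigma(q')$,
where $u_y(q)\in V$ tends to $0$ as $q\to1$. From
$[y,v\sigma(q)]=(yvy^{-1})[y,\sigma(q)]v^{-1}$ we obtain
\begin{equation}\label{eq:comm}
[y,v\sigma(q)]=v'\sigma(q'),\qquad
v'=(\rho(y)v-v)+u_y(q)+(v-\rho(q')v).
\end{equation}
Choose $r>0$ so small that:
\begin{enumerate}
\item[(a)] $\|u_y(q)\|\leqslant c/2$ and $\|\rho(q)-1\|\leqslant c/2$
for all $y\in Y$ and $q\in B$;
\item[(b)] $L$ contains no element $v\sigma(q)$ with
$c\leqslant\|v\|\leqslant1$ and $q\in B$.
\end{enumerate}
Condition (b) can be met because the compact shell
$\{v\in V:c\leqslant\|v\|\leqslant1\}$ is disjoint from the closed set
$L$.

Suppose that $v\sigma(q)\in L$, with $q\in B$ and $\|v\|>1$. Take $y$ as
in \eqref{eq:y}. By (a), the last two terms of $v'$ in \eqref{eq:comm}
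have total norm at most $c\|v\|$. Hence $L$ contains $v'\sigma(q')$,
where $q'\in B$ and
\[
c\|v\|\leqslant\|v'\|\leqslant\tfrac34\|v\|.
\]
Repeat this until the norm is at most $1$ for the first time. At that
moment it is still at least $c$, contradicting (b).

Thus $L\cap\pi^{-1}(B)$ is a closed subset of the compact set
$\{v\sigma(q):\|v\|\leqslant1,\ q\in B\}$. Its image $\pi(L)\cap B$ is
compact, so by density it contains the interior of $B$. Therefore
$\pi(L)$ is an open subgroup of the connected group $Q$, and
$\pi(L)=Q$.
\end{proof}

\subsection{Lifting Generators}

\begin{prop}\label{prop:abelian}
If $n\geqslant\rk G$, then every generating tuple $\ul q\in Q^n$ lifts
to a generating tuple of $G$.
\end{prop}

\begin{proof}
A \emph{splitting} is a homomorphism $\tau:Q\to G$ with
$\pi\tau=\mathrm{id}$. Its image is a proper closed subgroup. By Lemma
\ref{lem:complement}, the lifts of $\ul q$ which do not generate $G$ are
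exactly the tuples $(\tau(q_1),\dots,\tau(q_n))$, where $\tau$ is a
splitting. If there is no splitting, we are done.

Otherwise fix a splitting $\tau_0$. The splittings are the maps
$x\mapsto z(x)\tau_0(x)$, where $z$ runs over the real vector space
$Z^1$ of continuous maps $Q\to V$ satisfying $z(xy)=z(x)+\rho(x)z(y)$.
Identify the lifts of $\ul q$ with $V^n$ via
$(v_i)\mapsto(v_i\tau_0(q_i))$. The non-generating lifts then form the
image of the linear map
\[
Z^1\to V^n,\qquad z\mapsto(z(q_1),\dots,z(q_n)).
\]
This map is injective, since the zero set of $z$ is a closed subgroup of
$Q$. So $\ul q$ has a generating lift if and only if
$\dim Z^1<n\dim V$. This inequality does not involve $\ul q$. It holds
because some generating $n$-tuple of $Q$ has a generating lift, namely
the image of a generating $n$-tuple of $G$.
\end{proof}

\section{Simple Kernels}\label{sec:simple}

\begin{prop}\label{prop:simple}
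Let $G=S\times Q$, where $S$ and $Q$ are connected Lie groups and $S$ is
simple and centre-free. If $q_1,\dots,q_n$ generate $Q$ and
$n\geqslant\rk S$, then there are $s_1,\dots,s_n\in S$ such that
$(s_1,q_1),\dots,(s_n,q_n)$ generate $G$.
\end{prop}

\begin{proof}
\emph{Step 1: small generators.}
Let $U\subseteq G$ be a contracting ball, and put
$U_Q=\{x\in Q:(1,x)\in U\}$. Let $W$ be the subgroup of the free group
$F_n$ generated by the words $w$ with $w(\ul q)\in U_Q$. Its image in
$Q$ is dense, because the closure of that image contains $U_Q$. So for
every $w\in F_n$ there is $w'\in W$ with $w'(\ul q)\in w(\ul q)U_Q$.
Then $w^{-1}w'\in W$, whence $w\in W$. Thus $W=F_n$.

As $F_n$ is finitely generated, it is generated by finitely many words
$w_1,\dots,w_m$ with $w_j(\ul q)\in U_Q$. By continuity, there is an
identity neighbourhood $O\subseteq S^n$ such that for every $\ul s\in O$
the elements
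\[
\gamma_j=(w_j(\ul s),w_j(\ul q)),\qquad j=1,\dots,m,
\]
lie in $U$. They generate the same abstract group as the pairs
$(s_i,q_i)$.

\medskip\noindent
\emph{Step 2: the choice of $\ul s$.}
We claim that some $\ul s\in O$ satisfies the following:
\begin{enumerate}
\item[(a)] $\Ad\langle\ul s\rangle$ and $\Ad S$ have the same linear
span in $\operatorname{End}(\mathfrak s)$;
\item[(b)] some complex eigenvalue of $\Ad s_1$ on $\mathfrak s$ is not
an eigenvalue of $\Ad q_1$ on $\mathfrak q$.
\end{enumerate}
A non-zero real-analytic function on the connected manifold $S^n$ is
non-zero on a dense open set, so it suffices to show that each condition
holds off the zero set of such a function.

For (a), let $\ul t\in S^n$ generate $S$. There are words
$u_1,\dots,u_l$ such that the operators $\Ad u_j(\ul t)$ form a basis of
the span of $\Ad S$. The determinant of
$\Ad u_1(\ul s),\dots,\Ad u_l(\ul s)$ with respect to this basis is the
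required function. If (b) fails, then $\operatorname{tr}\Ad s_1$ lies in
a finite set determined by $q_1$. The analytic function
$\operatorname{tr}\Ad$ is not constant on $S$, since its second
derivative along $\exp(tX)$ at $t=0$ is the Killing form
$\operatorname{tr}(\operatorname{ad}X)^2$. This proves the claim.

Fix such an $\ul s$. By (a), the only $\Ad\langle\ul s\rangle$-invariant
subspaces of $\mathfrak s$ are $0$ and $\mathfrak s$. Also by (a), and
because $\Ad$ is injective on $S$, the centraliser of
$\langle\ul s\rangle$ in $S$ is trivial.

\medskip\noindent
\emph{Step 3: generation.}
Let $L$ be the closed subgroup generated by the pairs $(s_i,q_i)$, and
let $p:G\to S$ be the projection. The elements $p(\gamma_j)$ have
trivial centraliser in $S$. Hence we may take $x_0$ to be one of the
$\gamma_j$ with $p(x_0)\neq1$, and then successively choose
$x_{k+1}=[\gamma_{j_k},x_k]$ with $p(x_{k+1})\neq1$. Since $U$ is
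contracting, $x_k\to1$. So $x_k$ eventually lies in the identity
component of $L$, and the projection of $\mathfrak l$ to $\mathfrak s$
is non-zero. Being $\Ad\langle\ul s\rangle$-invariant, this projection
is all of $\mathfrak s$.

The subspace $\mathfrak l\cap\mathfrak s$ is invariant too. If it were
zero, then $\mathfrak l$ would embed in $\mathfrak q$ and surject onto
$\mathfrak s$, both maps commuting with $\Ad(s_1,q_1)$. Every eigenvalue
of $\Ad s_1$ would then be an eigenvalue of $\Ad q_1$, contrary to (b).
Therefore $S\subseteq L$. As $L$ is closed and projects densely to $Q$,
we get $L=G$.
\end{proof}

\section{General Connected Lie Groups}\label{sec:general}

\begin{proof}[Proof of Theorem \ref{thm:subgroup}]
We use induction on $\dim G$. Multiplying the $g_i$ by elements of
$[N,G]\subseteq N\cap G'$ affects neither the hypotheses nor the
conclusion. If $K$ is a closed normal subgroup, then the hypotheses pass
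to $G/K$ and $NK/K$, and $[N,G]$ maps onto $[NK/K,G/K]$. Consequently:
\begin{itemize}
\item[$(*)$] if the theorem holds for $G/K$, we may assume that $\ul g$
generates $G$ modulo $K$.
\end{itemize}

By $(*)$ and Lemma \ref{lem:centre}, the theorem for $G/Z(G)$ implies
the theorem for $G$. If $\dim Z(G)>0$, we are done by induction. If
$Z(G)$ is discrete, then $G/Z(G)$ has the same dimension as $G$ and is
centre-free. Indeed, if $x$ is central modulo $Z(G)$, then
$y\mapsto[x,y]$ maps the connected group $G$ into $Z(G)$, so it is
constant. We may therefore assume that $G$ is centre-free.

If $N$ is trivial, there is nothing to prove; this includes the case
$\dim G=0$. Otherwise $[N,G]$ is non-trivial. By Lemma
\ref{lem:commutator}, it contains the connected subgroup $M$
corresponding to some minimal non-zero ideal of $\mathfrak g$. By Lemma
\ref{lem:minimal}, $M$ is closed, so by induction and $(*)$ we may
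assume that $\ul g$ generates $G$ modulo $M$. Now apply Proposition
\ref{prop:abelian} in case (1) of Lemma \ref{lem:minimal}, and
Proposition \ref{prop:simple} in case (2), where
$n\geqslant\rk G\geqslant\rk M$. Either way we obtain
$k_1,\dots,k_n\in M\subseteq[N,G]$ such that $k_1g_1,\dots,k_ng_n$
generate $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Generating lifts to $G$ project to generating lifts to
$G/\overline{G'}$. Conversely, suppose that
$g_1\overline{G'},\dots,g_n\overline{G'}$ are generating lifts through
$f^{\mathrm{ab}}$. Then $f(g_i)\in h_if(\overline{G'})$, so we can
choose the coset representatives to satisfy $f(g_i)=h_i$. The tuple
$\ul g$ generates $G$ modulo $\overline{G'}$, and hence modulo $G'$. It
also generates $G$ modulo $N=\ker f$, because
$\langle\ul g\rangle N=f^{-1}(\langle\ul h\rangle)$ is the preimage of a
dense set under an open map. Theorem \ref{thm:subgroup} now gives
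generators $k_ig_i$ of $G$ with $f(k_ig_i)=h_i$.
\end{proof}

\section{The Gasch\"utz Rank}\label{sec:rank}

In \cite[Theorem 7.3]{CV}, Theorem \ref{thm:main} is combined with a
result on abelian groups to show that all sufficiently long generating
tuples lift. For completeness we prove this too. The bound on
irredundant tuples in the next proof is the one found in
\cite[Proposition 2.7]{BG03} and \cite[Section 3]{CV}.

\begin{lem}\label{lem:abelian}
Let $A$ be a connected abelian Lie group with maximal torus $T$, and let
$n\geqslant2\dim A-\dim T$. If $a_1,\dots,a_n,e_1,\dots,e_m$ generate
$A$, then there are $\delta_i\in\langle e_1,\dots,e_m\rangle$ such that
$a_1+\delta_1,\dots,a_n+\delta_n$ generate $A$.
\end{lem}

\begin{proof}
A point $x\in\R^d/\Z^d$ defines a $\Q$-linear map
$\lambda_x:\Q^d\to\R/\Q$, $\chi\mapsto\chi\cdot x$. By Kronecker's
theorem, finitely many points generate the torus if and only if the
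kernels of their maps intersect trivially. This has two consequences.
\begin{enumerate}
\item[(i)] A finite generating family of a $d$-dimensional torus has a
generating subfamily of size at most $d$.
\item[(ii)] If $e$ generates a torus and $a$ is any point of it, then
$a+\ell e$ generates it for some $\ell\in\Z$. Indeed, if $P$ is a left
inverse of $\lambda_e$, then $P\lambda_{a+\ell e}=P\lambda_a+\ell$ is
invertible for all but finitely many $\ell$.
\end{enumerate}

We use induction on $m$, the case $m=0$ being trivial. Let
$m\geqslant1$. Among the $n+m$ generators, some $\dim A-\dim T$ project
to a basis of the vector group $A/T$. The quotient of $A$ by the lattice
they generate is a torus of dimension $\dim A$. By (i), at most
$2\dim A-\dim T<n+m$ of the generators suffice, so one is redundant. If
it is some $e_j$, discard it. If it is $a_i$, let $C$ be the closed
subgroup generated by all the generators except $a_i$ and $e_m$. Then
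$A/C$ is generated by the image of $e_m$, so it is a torus. By (ii), we
can replace $a_i$ by some $a_i+\ell e_m$ and discard $e_m$. In both
cases the induction hypothesis applies.
\end{proof}

\begin{cor}
Let $f:G\to H$ be as in Theorem \ref{thm:main}, and assume that $\ker f$
is topologically finitely generated. Let $T$ be the maximal torus of
$A=G/\overline{G'}$. If $n\geqslant\max\{\rk G,\,2\dim A-\dim T\}$, then
every generating $n$-tuple of $H$ lifts to a generating tuple of $G$.
\end{cor}

\begin{proof}
Take any lift $\ul g$. Together with finitely many generators of
$\ker f$, it generates $G$. By Lemma \ref{lem:abelian}, applied to the
images of these elements in $A$, we can multiply the $g_i$ by elements
of $\ker f$ so that $\ul g$ generates $G$ modulo $G'$. Now apply Theorem
\ref{thm:subgroup} with $N=\ker f$.
\end{proof}

When $H$ is Hausdorff, the assumption on $\ker f$ is automatic: its
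identity component is a connected Lie group, and its component group is
a quotient of the finitely generated group $\pi_1(H)$. This gives the
upper bound on the Gasch\"utz rank in \cite[Corollary 1.6]{CV}.

\end{document}
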